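\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Testing Chern-Simons modified gravity with resonance crossings of extreme-mass-ratio binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extreme-Mass-Ratio Inspirals (EMRIs) observed by LISA can be used to measure the coupling $\xi$ of Dynamical Chern-Simons Modified Gravity. Existing forecasts use adiabatic waveforms, whose Chern-Simons (CS) radiation reaction is unknown for generic strong-field orbits. We show that for eccentric, inclined orbits the leading CS effect at small mass ratio $\mu$ is a jump of the pericenter advance at each radial-polar resonance. We obtain this jump in closed form, at leading order in the black-hole spin, with no expansion in eccentricity or velocity and no use of the modified fluxes. An observation of duration $T$ and signal-to-noise ratio $\rho$ that contains a crossing determines $\xi$ with a statistical error proportional to $\mu^{1/2}/(\rho T)$, and we give the coefficient. The error of any adiabatic model is at least of order $1/(\rho\mu T^2)$, which is larger by a factor of order $\mu^{-1/2}$ or more.
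\end{abstract}

\section{Introduction}

A stellar-mass compact object (SCO) captured by a massive black hole (MBH) completes some $10^5$ strong-field orbits in the LISA band. The gravitational waves (GWs) from such an EMRI are therefore sensitive to small departures from General Relativity (GR). A standard example is Dynamical Chern-Simons Modified Gravity (DCSMG), in which spinning black holes differ from Kerr~\cite{YP,SY}. For an MBH of mass $M_\bullet$, the difference is controlled by the dimensionless coupling $\zeta=\xi/M_\bullet^4$ and spin $\chi=a/M_\bullet$.

Canizares, Gair and Sopuerta~\cite{CGS1} estimated how well LISA could measure $\xi$. They combined the metric correction linear in $\chi$ with the GR fluxes. For $M_\bullet=5\times10^5M_\odot$ and a signal-to-noise ratio (SNR) of 35, their errors correspond to $\Delta\zeta=1.8\times10^{-2}$ at $\chi=0.25$ and $4.2\times10^{-2}$ at $\chi=0.5$. The fractional error reported in their longer study~\cite{CGS2} corresponds to $\Delta\zeta\approx8\times10^{-3}$ at $\chi=0.25$. The same metric was recently used for brown dwarfs at the Galactic Center~\cite{Fan}.

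All these models are adiabatic. In an adiabatic model, the CS corrections to the metric and to the radiation reaction (RR) affect the phase at the same order in the mass ratio. The RR corrections have been computed for circular orbits around a non-spinning MBH~\cite{PCG} and in the post-Newtonian regime~\cite{YYT2}. Modified Teukolsky methods are being developed~\cite{MTF}, but we know of no DCSMG fluxes for generic strong-field orbits.

The adiabatic approximation fails at orbital resonances~\cite{FH}. Resonances have been proposed as signatures of non-Kerr spacetimes~\cite{ALC,DSK,Pan}. It is also known that a conservative resonant perturbation produces a dephasing proportional to $\mu^{-3/2}$, as found for tidal fields~\cite{BYH} and boson clouds~\cite{Tak}. In DCSMG, Yagi, Yunes and Tanaka~\cite{YYT} derived the metric at order $\chi^2$ and noted that resonant orbits might behave differently from the others. Numerical studies of its geodesics found only thin chaotic layers~\cite{CA,Deich}. To our knowledge, neither the effect of a crossing on a DCSMG inspiral nor the information it carries about $\xi$ has been computed.

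In this paper we compute both. The jump of the pericenter advance is given by Eqs.~(\ref{ell}), (\ref{Lambda}) and (\ref{jump}). The resulting error on $\xi$ is given by Eq.~(\ref{main}). It needs no CS flux, and it is parametrically smaller than the error of every adiabatic model, including one with exact fluxes.

Section~\ref{model} derives the jump. Section~\ref{signal} develops the signal analysis needed to measure it, and Sec.~\ref{results} gives the error estimates and the comparison with earlier work. We set $G=c=M_\bullet=1$. The mass ratio is $\mu=m/M_\bullet$, and orbital constants are per unit SCO mass. A dot denotes $d/dt$, and $[X]$ is the CS contribution to the jump of $X$ across a resonance.

\section{Formulation of the EMRI model}\label{model}

The action of DCSMG is
\begin{equation}
S=\int d^4x\sqrt{-g}\left(\kappa R+\frac{\alpha}{4}\vartheta\,{}^*RR-\frac{\beta}{2}(\nabla\vartheta)^2+{\cal L}_{\rm mat}\right),\qquad \xi=\frac{\alpha^2}{\beta\kappa}.
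\end{equation}
As in~\cite{SY,CGS1}, the SCO is a structureless particle and we work to first order in $\zeta$. We write the MBH metric as
\begin{equation}
ds^2=-N^2dt^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2+g_{\phi\phi}(d\phi-\varpi\,dt)^2 .
\end{equation}
Geodesics, parametrized by proper time $\tau$, then follow from
\begin{equation}
H=\frac12\left(-\frac{(E-\varpi L_z)^2}{N^2}+\frac{p_r^2}{g_{rr}}+\frac{p_\theta^2}{g_{\theta\theta}}+\frac{L_z^2}{g_{\phi\phi}}\right).\label{H}
\end{equation}

Let $u=1/r$, $f=1-2u$ and $P=3\cos^2\theta-1$. The corrections to the Boyer-Lindquist form of Kerr through order $\zeta\chi^2$ are Eqs.~(23) and (40)--(44) of~\cite{YYT}. The one linear in spin is
\begin{equation}
\delta\varpi=-\tfrac58\zeta\chi u^6V,\qquad V=1+\tfrac{12}{7}u+\tfrac{27}{10}u^2 .\label{drag}
\end{equation}
Up to functions of $r$ alone, those quadratic in spin are
\begin{equation}
\frac{\delta N^2}{f}=-\zeta\chi^2u^3AP,\qquad f\,\delta g_{rr}=\zeta\chi^2u^3BP,\qquad
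\frac{\delta g_{\theta\theta}}{r^2}=\frac{\delta g_{\phi\phi}}{r^2\sin^2\theta}=\zeta\chi^2u^3CP,\label{metric}
\end{equation}
where
\begin{align}
37632A&=4221+12663u+29800u^2+41060u^3+64260u^4+29820u^5+169344u^6,\nonumber\\
37632B&=4221+10213u+20000u^2+154740u^3-159180u^4-472332u^5-2540160u^6,\nonumber\\
37632C&=4221+9940u+18908u^2+10360u^3+67380u^4+80808u^5+338688u^6.\label{ABC}
\end{align}
The polynomials $B$ and $C$ are read directly from~\cite{YYT}. To obtain $A$, write the part of $\delta g_{tt}$ proportional to $P$ as $\zeta\chi^2u^3XP$. Then $N^2=-g_{tt}+g_{t\phi}^2/g_{\phi\phi}$ and $\sin^2\theta=(2-P)/3$ give $fA=X-\frac56u^4V$.

We insert these corrections in Eq.~(\ref{H}) and use the Schwarzschild mass shell $fp_r^2=E^2/f-1-L^2u^2$, where $L$ is the total angular momentum. The result is
\begin{equation}
\delta H=\delta H_0-\tfrac12\zeta\chi^2u^2G(u)P+O(\zeta\chi^3),\qquad
G=u\left(\frac{A+B}{f}E^2-B+(C-B)L^2u^2\right).\label{dH}
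\end{equation}
Here $\delta H_0=O(\zeta\chi)$ depends only on $r$, $p_r$, $E$ and $L_z$. Since $f$ divides $A+B$, the function $G$ is a polynomial of degree nine.

To describe the inspiral we use the Kerr actions $I=(J_r,L,L_z)$, with $L=J_\theta+|L_z|$. The conjugate angles $\Psi=(\Psi_r,\Psi_\theta,\Psi_N)$ advance with the radial, polar and nodal frequencies $\Omega=(\Omega_r,\Omega_\theta,\Omega_N)$. We define
\begin{equation}
T_r=\frac{2\pi}{\Omega_r},\qquad \Phi=2\pi\frac{\Omega_\theta}{\Omega_r},\qquad \sigma=2\Psi_\theta-n\Psi_r .
\end{equation}
The pericenter advance per orbit is $\Phi-2\pi$. The resonances of interest are $\Phi=n\pi$ with $n=3,4,\ldots$, where $\sigma$ is stationary. Near one of them, averaging over the fast angles~\cite{FH,vdM,Pan} leaves
\begin{align}
\dot I&=\mu F(I,\sigma)-(-n,2,0)\,\partial_\sigma\bar H+O(\mu\zeta,\mu^2),\nonumber\\
\dot\Psi&=\Omega(I)+O(\mu,\zeta),\qquad\qquad \bar H=\frac1{T_r}\oint\delta H\,d\tau .\label{avg}
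\end{align}
The function $F$ is the averaged GR self-force. The integral covers one radial period of the resonant Kerr geodesic with phase $\sigma$. Scalar radiation and all other CS corrections to RR are in the $O(\mu\zeta)$ remainder. They are smaller than the resonant term by a factor $\mu$.

We now evaluate $\bar H$. In Kerr, the radial and polar motions decouple in Mino time $\lambda$, with $d\tau=(r^2+\chi^2\cos^2\theta)d\lambda$. Hence $\oint\delta H_0\,d\tau$ depends on $\sigma$ only at order $\zeta\chi^3$. The leading term comes from $G$, and it can be evaluated on a Schwarzschild orbit.

Such an orbit has $\cos\theta=\sin\iota\sin\psi$ and $d\tau=d\psi/(Lu^2)$, where $\iota$ is the inclination and $\psi$ is the angle in the orbital plane. With a prime denoting $d/d\psi$,
\begin{equation}
u'^2=2u^3-u^2+2bu+wb,\qquad b=\frac1{L^2},\qquad w=E^2-1 .\label{orbit}
\end{equation}
In terms of the semilatus rectum $p$ and eccentricity $e$,
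\begin{equation}
b=\frac{p-3-e^2}{p^2},\qquad wb=-\frac{(1-e^2)(p-4)}{p^3}.\label{bw}
\end{equation}
If $\psi_a$ is the value of $\psi$ at apocenter, then $\sigma=2\psi_a$ and the solution is
\begin{equation}
u=\frac{1-e}{p}+\frac{2e}{p}\,{\rm sn}^2\!\left(\frac{2K(k)}{\Phi}(\psi-\psi_a),k\right),\qquad k^2=\frac{4e}{p-6+2e},
\end{equation}
\begin{equation}
\Phi=4K(k)\sqrt{\frac{p}{p-6+2e}}=\int_0^{2\pi}\left(1-\frac{6+2e\cos x}{p}\right)^{-1/2}dx .\label{Phi}
\end{equation}
Here $K$ is the complete elliptic integral of the first kind. In terms of the nome $q=\exp(-\pi K(\sqrt{1-k^2})/K(k))$, the Fourier series of ${\rm sn}^2$ (Eq.~22.11.13 of~\cite{DLMF}) gives
\begin{equation}
u={\rm const}-\frac{16\pi^2}{\Phi^2}\sum_{i\ge1}\frac{i\,q^i}{1-q^{2i}}\cos\frac{2\pi i(\psi-\psi_a)}{\Phi},\label{fourier}
\end{equation}
where $i$ is an integer index.

On resonance, define the moments $U_i=\oint u^i\cos2(\psi-\psi_a)\,d\psi$. Setting $\Phi=n\pi$ in Eq.~(\ref{fourier}) gives
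\begin{equation}
U_0=0,\qquad U_1=-\frac{8\pi q^n}{1-q^{2n}} .
\end{equation}
The integrands are periodic, so two integrations by parts give $\oint(u^i)''\cos2(\psi-\psi_a)\,d\psi=-4U_i$. Expanding $(u^i)''$ with Eq.~(\ref{orbit}) and $u''=3u^2-u+b$, we find
\begin{equation}
i(2i+1)U_{i+1}=(i^2-4)U_i-i(2i-1)\,b\,U_{i-1}-i(i-1)\,wb\,U_{i-2}.\label{rec}
\end{equation}
Every moment is therefore $U_1$ times a polynomial in $b$ and $w$ that does not depend on $n$.

Define $\Lambda$ by $\oint G\cos2(\psi-\psi_a)\,d\psi=-\Lambda U_1$. The oscillating part of $P$ is $-\frac32\sin^2\iota\cos2\psi$, and $u$ is even about $\psi_a$. It follows that
\begin{equation}
T_r\bar H={\rm const}+\tfrac12\zeta\chi^2\ell_n\sin^2\iota\,\cos\sigma,\qquad
\ell_n=\frac{12\pi\Lambda}{L}\,\frac{q^n}{1-q^{2n}} .\label{ell}
\end{equation}
The sum over moments, done in the Appendix, gives
\begin{align}
37632\,\Lambda={}&\frac{874678+1005760w}{143}-\frac{55890256+48436224w+1083720w^2}{1001}\,b\nonumber\\
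&-\left(\frac{10941672}{325}+74592w\right)b^2 .\label{Lambda}
\end{align}
Stable bound orbits have $0<b<1/12$ and $-1/9<w<0$. Bounding the three terms separately gives $37632\Lambda>5335-4653-234>0$. Thus $\ell_n>0$ for every $n\ge3$ and every $0<e<1$.

Next we integrate through a crossing at $t=0$. There $\ddot\sigma=2\dot\Phi/T_r$, so
\begin{equation}
\sigma\simeq\sigma_*+D\,t^2/T_r^2,\qquad D=T_r\dot\Phi .
\end{equation}
The drift per orbit $D$ is positive and of order $\mu$. The crossing lasts $T_{\rm res}=T_r\sqrt{\pi/D}=O(\mu^{-1/2})$, much less than the RR time $T_{\rm RR}=O(\mu^{-1})$.

By Eqs.~(\ref{avg}) and (\ref{ell}), the CS contribution to $\dot L$ is $\zeta\chi^2\ell_n\sin^2\iota\sin\sigma/T_r$. The CS force does not change $L_z$. It does not change $E$ either, because $2\Omega_\theta-n\Omega_r=0$. The usual stationary-phase integral~\cite{FH} is $\int\sin\sigma\,dt=T_{\rm res}\sin(\sigma_*+\pi/4)$, and so
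\begin{equation}
\boxed{\;[L]=\zeta\chi^2\,\ell_n\sin^2\iota\,\sqrt{\frac{\pi}{D}}\,\sin\!\left(\sigma_*+\frac\pi4\right),\qquad [\Phi]=\Phi_L\,[L]\;}\label{jump}
\end{equation}
where $\Phi_L$ and $\Phi_E$ denote the partial derivatives of $\Phi(E,L)$. To find them, let $\Phi_p$ and $\Phi_s$ be the derivatives of Eq.~(\ref{Phi}) with respect to $p$ and $s=e^2$. Inverting the Jacobian of Eq.~(\ref{bw}) gives
\begin{align}
\Phi_L&=-\frac2L\,\frac{-p(p-4)^2\Phi_p+(1-s)\{(p-6)(p-2)+4s\}\Phi_s}{(p-6)^2-4s},\\
\Phi_E&=\frac{2Ep^3}{L^2}\,\frac{(p-6-2s)\Phi_s-p\,\Phi_p}{(p-6)^2-4s}.
\end{align}
The integral in Eq.~(\ref{Phi}) shows that $\Phi_p<0$ and $\Phi_s>0$. Hence $\Phi_L<0$, and a jump in $L$ always produces one in $\Phi$.

Equation~(\ref{jump}) is the leading term of an expansion. Relative to its amplitude, it has the following corrections.
\begin{itemize}
\item Higher orders in spin give $O(\chi\cos\iota,\chi^2)$. Odd powers of $\chi$ come with odd powers of $L_z$, because $\phi\to-\phi$ reverses both.
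\item The slow variation of the orbit during the crossing gives at most $O(\mu^{1/2})$.
\item The $\sigma$-dependence of $F$ modulates $\dot\Phi$ by a fraction $\nu$, which gives $O(\nu)$. By spherical symmetry, $\nu$ vanishes at $\chi=0$.
\item The CS force itself modulates $\dot\Phi$. This gives $O(\zeta\chi^2/\epsilon_c)$, where
\end{itemize}
\begin{equation}
\epsilon_c=\frac{D}{|\Phi_L|\,\ell_n}.\label{epsc}
\end{equation}
RR enters Eq.~(\ref{jump}) only through $D$, which is read from the observed drift of $\Omega_\theta/\Omega_r$.

Finally we find the effect on the phases. For a small change $\delta\Psi(t)$ of the inspiral, define the change of the pericenter phase by
\begin{equation}
\gamma=\delta\Psi_\theta-\frac{\Omega_\theta}{\Omega_r}\,\delta\Psi_r .
\end{equation}
Away from the crossing, the linearization of Eq.~(\ref{avg}) has coefficients that vary on the time $T_{\rm RR}$. Across it, $\dot\gamma$ changes by $\Omega_r[\Omega_\theta/\Omega_r]=[\Phi]/T_r$. With $t_+=\max(t,0)$, we therefore have
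\begin{equation}
\gamma(t)=\gamma_{\rm sm}(t)+\frac{[\Phi]}{T_r}\,t_+\left\{1+O(t/T_{\rm RR})\right\},\label{kink}
\end{equation}
with the corner rounded over $|t|\lesssim T_{\rm res}$. The smooth part $\gamma_{\rm sm}$ contains all adiabatic CS effects, both conservative and dissipative. These are $O(\zeta t)$, while the second term is $O(\zeta\mu^{-1/2}t)$.

\section{Signal analysis formalism}\label{signal}

We assume stationary Gaussian noise and use the standard inner product $(\cdot|\cdot)$ and Fisher matrix $\Gamma_{ab}=(\partial_ah|\partial_bh)$, as in~\cite{CGS1}. The marginalized error $\Delta\zeta=\sqrt{(\Gamma^{-1})_{\zeta\zeta}}$ satisfies
\begin{equation}
(\Delta\zeta)^{-2}=\min\,(\delta h|\delta h),\label{schur}
\end{equation}
where the minimum is over all linear variations of the parameters with $\delta\zeta=1$. Allowing more variations gives an upper bound on $\Delta\zeta$. Choosing one particular variation gives a lower bound.

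We use the data in $|t|\le T/2$, with $T_{\rm res}\ll T\ll T_{\rm RR}$ and only one significant resonance in this interval. The signal is a sum of harmonics with phases $j\Psi_\theta+l\Psi_r+m'\Psi_N$, frequencies $\omega_{jlm'}$ and slowly varying amplitudes. Let $W_{jlm'}(t)$ be the rate at which a harmonic accumulates squared SNR. Different harmonics are orthogonal, up to terms of relative order $T_{\rm res}/T$ from the times at which their frequencies cross. Amplitude variations add a non-negative term to the norm, so
\begin{equation}
(\delta h|\delta h)\ge\int dt\sum W_{jlm'}\,(j\,\delta\Psi_\theta+l\,\delta\Psi_r+m'\delta\Psi_N)^2 .
\end{equation}

We allow $\delta\Psi_r(t)$ and $\delta\Psi_N(t)$ to be arbitrary functions. This discards the information in the radial and nodal chirps, and it absorbs any error in the Doppler delay. Minimizing at each time gives
\begin{equation}
(\delta h|\delta h)\ge\int W\gamma^2dt,\qquad W(t)=\min_{y,z}\sum W_{jlm'}\,(j+y\,\omega_{jlm'}+z\,m')^2 .\label{W}
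\end{equation}
We define the effective SNR of the pericenter phase by $\rho_\gamma^2=T\min_tW$. It is proportional to the total SNR $\rho$. It is nonzero whenever three harmonics with linearly independent indices are present.

We represent $\gamma_{\rm sm}$ by a free polynomial of degree five. This absorbs changes of the GR parameters, the unknown CS fluxes and smooth errors in the GR fluxes. The error of this representation is bounded below.

Let $x=2t/T$, so that $t_+=T(x+|x|)/4$. The Legendre series $|x|=\frac12+\frac58P_2-\frac3{16}P_4+\cdots$ shows that
\begin{equation}
Z(x)=|x|-\frac{15+210x^2-105x^4}{128}
\end{equation}
is orthogonal to all polynomials of degree at most five. Its mean square on $[-1,1]$ is
\begin{equation}
\langle Z^2\rangle=\langle Z|x|\rangle=\frac13-\frac14-\frac5{64}-\frac1{256}=\frac1{768}.
\end{equation}
Write $[\Phi]/T_r=\zeta g$. For $\gamma=g\,t_++\text{polynomial}$, the Cauchy-Schwarz inequality gives
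\begin{equation}
\int W\gamma^2dt\ \ge\ \rho_\gamma^2\,\frac{\langle Z\gamma\rangle^2}{\langle Z^2\rangle}=\frac{\rho_\gamma^2g^2T^2}{16\times768}.
\end{equation}
Hence
\begin{equation}
\Delta\zeta\le\Delta_*\equiv\frac{64\sqrt3}{\rho_\gamma|g|T}.\label{bound}
\end{equation}
The first correction in Eq.~(\ref{kink}) is proportional to $t_+^2=(t^2+t|t|)/2$, which is orthogonal to $Z$. The relative corrections to Eq.~(\ref{bound}) are therefore $O(T_{\rm res}/T,\,T^2/T_{\rm RR}^2)$.

An explicit estimator meets this bound. Let $\hat\gamma(t)$ be the local least-squares estimate of $\gamma$, whose noise is white with density $1/W$. Then $\hat\zeta=\langle Z\hat\gamma\rangle/\langle Zg\,t_+\rangle$ has variance at most $\Delta_*^2$.

An unmodelled phase $\eta(t)$ biases $\hat\zeta$ by $\Delta_*\rho_\gamma|\langle Z\eta\rangle|/\langle Z^2\rangle^{1/2}$. Subtracting from $\eta$ its Chebyshev interpolant of degree five, we obtain
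\begin{equation}
\frac{|{\rm bias}|}{\Delta_*}\le\rho_\gamma\,\frac{(T/2)^6\sup|\eta^{(6)}|}{2^5\,6!}.\label{bias}
\end{equation}
This states how smooth the unknown part of the phase must be for Eq.~(\ref{bound}) to apply.

Errors in the detector response have a period of one year. For $T=4$~yr, their even harmonics are $\cos4\pi ix$ with integer $i\ge1$, and $\langle Z\cos4\pi ix\rangle=-315/\{16(4\pi i)^4\}$. Summing the squares shows that an annual phase error of rms size $\eta_a$ produces a bias of at most $0.032\,\rho_\gamma\eta_a\Delta_*$.

\section{Results}\label{results}

Combining Eqs.~(\ref{jump}) and (\ref{bound}) gives our main result:
\begin{equation}
\boxed{\;\frac{\Delta\xi}{M_\bullet^4}\le\frac{64\sqrt3}{\rho_\gamma\,\chi^2\,{\cal S}\,|\Phi_L|\,\ell_n}\,\frac{T_r}{T}\sqrt{\frac D\pi},\qquad
{\cal S}=\sin^2\iota\,\left|\sin\!\left(\sigma_*+\frac\pi4\right)\right|\;}\label{main}
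\end{equation}
No flux model is needed to evaluate the right-hand side for an observed source. The frequencies and phases give $T_r$, $D$ and $\sigma_*$. The relative amplitudes of the harmonics give $e$ and $\iota$. The values of $\Omega_r$ and $\Omega_N$ at resonance then give $M_\bullet$ and $\chi$. Errors in these quantities only rescale $\hat\zeta$, so they do not affect a test of $\zeta=0$.

Since $D\propto\mu$, the error scales as $\mu^{1/2}/(\rho T)$. This scaling is optimal for the signal~(\ref{kink}). Even if every other parameter were known, the phase derivatives would be $O(\mu^{-1/2}T)$, so that $\Gamma_{\zeta\zeta}=O(\rho^2T^2/\mu)$.

The GR self-force also produces a jump in $\Phi$, of size up to about $\nu\dot\Phi T_{\rm res}$. If this jump is ignored altogether, Eq.~(\ref{jump}) shows that the resulting bias is
\begin{equation}
|\delta\zeta|\lesssim\frac{\nu\,\epsilon_c}{\chi^2{\cal S}}=O(\nu\mu).\label{GRbias}
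\end{equation}
The dissipative flux modulations found in~\cite{FHR} are of order $1\%$ or less even at $\chi=0.9$, although any conservative self-force contribution must also be included in $\nu$. The GR jump involves no new parameter, so it can be computed and subtracted. The remaining error is then Eq.~(\ref{GRbias}) times the uncertainty in $\sigma_*$. Since $\delta\sigma_*=2\gamma(0)$, that uncertainty is $O(1/\rho_\gamma)$.

We now compare with an arbitrary adiabatic model. Such a model has $\dot I=\mu F(I)$ and $\dot\Psi=\Omega(I)$, where $F$, $\Omega$ and the amplitudes are smooth in $I$, $M_\bullet$, $\chi$ and $\zeta$. At a generic point, the GR parameters change the three frequencies independently. We can therefore accompany $\delta\zeta=1$ by parameter changes of order one that keep $\Omega(0)$ and $\Psi(0)$ fixed. Since $\dot\Omega$ is $\mu$ times a smooth function, this variation has $\delta\Omega=O(\mu t)$ and $\delta\Psi=O(\mu t^2)$. Its relative amplitude changes are $O(1)$. Thus $(\delta h|\delta h)=\rho^2\,O(1+\mu^2T^4)$. For $T\gg T_{\rm res}$, Eq.~(\ref{schur}) gives
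\begin{equation}
\Delta\zeta_{\rm ad}\ge\frac{c}{\rho\mu T^2},
\end{equation}
with $c>0$ independent of $\mu$, $T$ and $\rho$. For the same source and the same data, including the residual from the subtracted GR jump,
\begin{equation}
\frac{\Delta\zeta_{\rm res}}{\Delta\zeta_{\rm ad}}=O\!\left(\mu^{1/2}\,\frac{T}{T_{\rm RR}}\right)+O\!\left(\nu\,\frac{T^2}{T_{\rm RR}^2}\right).\label{ratio}
\end{equation}
This applies to the models of~\cite{CGS1,CGS2,Fan}. It applies equally to an adiabatic model with the exact DCSMG metric and fluxes.

To put numbers in Eq.~(\ref{main}) in advance of an observation, we need estimates of $D$ and $\rho_\gamma$. We use $D=\Phi_E\delta E+\Phi_L\delta L$, with the quadrupole losses per radian of orbital phase~\cite{Peters}:
\begin{equation}
\delta E=-\frac{32\mu\Phi}{5p^{7/2}}\,f_E,\qquad \delta L=-\frac{32\mu\Phi}{5p^2}\,f_L,\qquad
f_E=1+\tfrac{73}{24}e^2+\tfrac{37}{96}e^4,\quad f_L=1+\tfrac78e^2 .\label{peters}
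\end{equation}
This is only a leading-order estimate, but it enters Eq.~(\ref{main}) under a square root.

For $\rho_\gamma$ we take a polar orbit, the sky-averaged Newtonian quadrupole waveform and flat noise. Equation~(\ref{W}) then reduces to SNR-weighted moments of the harmonics:
\begin{equation}
\frac{\rho_\gamma^2}{\rho^2}=\overline{j^2}-\frac{(\overline{j\omega})^2}{\overline{\omega^2}}
=\frac{3\left(5-\sqrt{1-e^2}-4f_L^2/f_E\right)}{4-\sqrt{1-e^2}} .
\end{equation}
Here $\overline{j\omega}$ and $\overline{\omega^2}$ are fixed by the angular momentum and energy fluxes. This gives $\rho_\gamma/\rho\approx0.6$, $0.9$ and $1.0$ for $e=0.3$, $0.5$ and $0.7$.

Table~\ref{tab} evaluates the formulae at the resonance $n=3$. We take the MBH mass used in~\cite{CGS1} and a white-dwarf SCO.

\begin{table}[h]
\caption{\label{tab}The resonance $\Omega_\theta/\Omega_r=3/2$ at leading order in spin. The last three rows use the estimate~(\ref{peters}). The last row is the bound~(\ref{main}) for $M_\bullet=5\times10^5M_\odot$, $m=0.6M_\odot$, $T=4$~yr, $\rho_\gamma=35$ and ${\cal S}=1$.}
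\centering
\begin{tabular}{lccc}
\br
 & $e=0.3$ & $e=0.5$ & $e=0.7$\\
\mr
$p$ & 10.850 & 10.938 & 11.067\\
$L$ & 3.895 & 3.945 & 4.020\\
$q^3$ & $3.75\times10^{-6}$ & $1.69\times10^{-5}$ & $4.44\times10^{-5}$\\
$\Lambda$ & 0.0539 & 0.0576 & 0.0630\\
$\ell_3$ & $1.96\times10^{-6}$ & $9.28\times10^{-6}$ & $2.62\times10^{-5}$\\
$\Phi_L$ & $-6.46$ & $-6.54$ & $-6.66$\\
$\Phi_E$ & 51.6 & 51.5 & 51.4\\
$T_r$ & 374 & 473 & 778\\
\mr
$D/\mu$ & 2.6 & 2.7 & 2.9\\
$\epsilon_c/\mu$ & $2.1\times10^5$ & $4.5\times10^4$ & $1.7\times10^4$\\
$\chi^2\Delta\zeta$ & $1.8\times10^{-3}$ & $4.9\times10^{-4}$ & $2.9\times10^{-4}$\\
\br
\end{tabular}
\end{table}

Consider the polar orbit with $e=0.7$. It has $T_{\rm res}/T\approx0.014$ and $\chi^2\Delta\zeta/\epsilon_c\approx0.015$, and its binding energy varies by $\pm6\%$ during the observation. These expansion parameters are all small. Even $\nu=10^{-2}$ gives a bias~(\ref{GRbias}) below the statistical error. We obtain
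\begin{equation}
\Delta\zeta\lesssim5\times10^{-3}\quad(\chi=0.25),\qquad \Delta\zeta\lesssim1.2\times10^{-3}\quad(\chi=0.5),
\end{equation}
up to relative corrections $O(\chi^2)$. The second value corresponds to $\xi^{1/4}\lesssim1.4\times10^5$~km. For the median crossing phase, the errors in $\zeta$ are larger by $\sqrt2$.

The two values are about $4$ and $35$ times smaller than those of~\cite{CGS1} at the same MBH mass, spin and SNR. Our source is lighter, so it must be nearer, and it is observed for longer. With the $10M_\odot$ SCO and half-year observation of~\cite{CGS1}, the last row of Table~\ref{tab} grows by a factor of 33. In that case there is no gain in precision, and the benefit is independence from the fluxes.

We can also estimate what the model of~\cite{CGS1} would give for our source. That model keeps only Eq.~(\ref{drag}). On a polar orbit, at leading order in $\chi$, this term changes only the nodal frequency:
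\begin{equation}
\Omega_N=2\chi\langle u^3\rangle_t\,(1-\zeta{\cal R}),\qquad {\cal R}=\frac{5\langle u^6V\rangle_t}{16\langle u^3\rangle_t},
\end{equation}
where $\langle\cdot\rangle_t$ is the orbital time average. The value ${\cal R}(0)$ can be absorbed in $\chi$. For $|m'|\le2$, the remaining phase has rms at most $\zeta\Omega_N|\dot{\cal R}|T^2/(6\sqrt5)$. In our example $\Omega_N\approx7\times10^{-4}\chi$, ${\cal R}\approx9\times10^{-4}$ and $T\dot{\cal R}/{\cal R}\approx0.07$. Hence $\Delta\zeta_{\rm ad}\gtrsim0.15/\chi$, more than a hundred times the resonant error at both spins. Polar orbits favour the resonant measurement, so this factor is specific to the example. The general comparison is Eq.~(\ref{ratio}).

Smaller absolute numbers than ours appear in the literature, and we do not reach them. Those of~\cite{Fan} concern much louder Galactic sources. The bound $\xi^{1/4}\lesssim10^4$~km quoted in~\cite{CGS2} for a GR signal corresponds to $\zeta\lesssim10^{-7}$. This is about five orders of magnitude below the error that the same work reports at small nonzero $\xi$. We could not reconcile the two figures, and have used the latter as its benchmark.

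Neutron-star observations give $\xi^{1/4}\lesssim23$~km if DCSMG holds at kilometer scales~\cite{Silva}. An EMRI measurement tests the theory at the much lower curvature of an MBH. At the couplings it can reach, a stellar-mass black hole would be strongly coupled and could not be treated as structureless. A white dwarf of radius $R_{\rm WD}$ has $\xi(m/R_{\rm WD}^3)^2\lesssim10^{-3}$ at $\xi^{1/4}=1.4\times10^5$~km and remains weakly coupled. This is why we chose it as the SCO.

\section{Conclusions}

For a point particle on an eccentric, inclined orbit, the leading effect of DCSMG at small mass ratio is a jump of the pericenter advance at each resonance $2\Omega_\theta=n\Omega_r$. We have computed this jump at order $\xi a^2$ for all $n$, eccentricities and inclinations, and shown that its coefficient $\ell_n$ never vanishes. The jump depends on the MBH metric and on observable properties of the inspiral, and not on the unknown CS fluxes. It determines $\xi$ with the error~(\ref{main}), which improves on every adiabatic model by the factor~(\ref{ratio}).

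The main limitation is the slow-rotation expansion, which is most accurate for nearly polar orbits. The analysis of Sec.~\ref{signal} holds at any spin, so an extension to rapid rotation requires only the integral $\bar H$ in the corresponding stationary metric. The measurement also requires a crossing during the observation, and we have not estimated how many LISA sources will provide one. The recurrence~(\ref{rec}) can be used for any other quadrupolar deformation of Schwarzschild for which $G$ is a polynomial.

\appendix
\section{The resonant moments}

Write $37632\,G=\sum_{i=1}^9g_iu^i$. Equations~(\ref{ABC}) and (\ref{dH}) give
\begin{align*}
g_1&=8442E^2-4221, & g_2&=39760E^2-10213,\\
g_3&=129320E^2-20000, & g_4&=454440E^2-154740-273L^2,\\
g_5&=813960E^2+159180-1092L^2, & g_6&=1185408E^2+472332-144380L^2,\\
g_7&=2540160+226560L^2, & g_8&=553140L^2,\qquad g_9=2878848L^2 .
\end{align*}
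Let $c_i=U_i/U_1$ and $v=4+5w$. Equation~(\ref{rec}) gives
\begin{align*}
c_1&=1,\qquad c_2=-1,\qquad c_3=-\frac{3b}5,\qquad c_4=\frac{(4-2w)b}{7},\\
c_5&=\frac{vb}{21}+\frac{7b^2}{15},\qquad c_6=\frac{vb}{55}+\frac{870w-557}{1925}\,b^2,\\
c_7&=\frac{16vb}{2145}+\left(\frac{10w^2}{91}-\frac{3541w}{15015}-\frac{7004}{25025}\right)b^2-\frac{77b^3}{195},\\
c_8&=\frac{16vb}{5005}-\left(\frac{92w^2}{1911}+\frac{26912w+19232}{105105}\right)b^2+\left(\frac{30608}{375375}-\frac{668w}{1155}\right)b^3,\\
17c_9&=\frac{24vb}{1001}-\left(\frac{6989w^2+12752}{7007}+\frac{104716w}{35035}\right)b^2\\
&\quad+\left(\frac{120364+30662w}{25025}-\frac{24084w^2}{5005}\right)b^3+\frac{77b^4}{13}.
\end{align*}
Substituting $E^2=1+w$ and $L^2=1/b$ in $37632\Lambda=-\sum g_ic_i$ gives Eq.~(\ref{Lambda}). The terms in $b^3$ and $b^2w^2$ cancel.

There are two checks. First, at $u=1/2$ we have $37632A=-37632B=30729.125$. This equality is the condition that the surface gravity be constant over the horizon, and it is the reason $f$ divides $A+B$.

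Second, the Kerr metric must give no resonant force. In Hartle-Thorne coordinates~\cite{HT}, its quadrupolar part has the form~(\ref{metric}) with $\zeta=1$, $A=-1-u$, $B=-1+5u$ and $C=-1-2u$. Then $G=(1-2E^2)u-5u^2-7L^2u^4$, and the sum over moments is $(-1-2w)+5-(4-2w)=0$ for all $E$ and $L$, as required.

\end{document}
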